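# Optimal quantum codes for preventing amplitude damping beyond the collective limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimal codes against collective amplitude damping require the whole register to be much shorter than the wavelength $\lambda$ of the noise field. We show that a chain of $L$ qubits may be arbitrarily long, provided only that its spacing $a$ is below $\lambda/2$, and we determine how much information it can then hold. With $\nu=2a/\lambda$, the optimal number of logical qubits per physical qubit is the maximum of $\log_2\{2\cos(\pi/n)\,[2\sin(\pi/2n)]^{\nu}\}$ over odd $n\ge5$. If the level shifts are confined to the radiative band, every smaller efficiency is reached by passive codes whose lifetime is exponential in $L$. At every larger efficiency the fidelity tends to zero for large $L$ and long storage times, whatever the encoding, the decoding and the level shifts.

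## 1. Introduction

Quantum information can be protected without measurement or feedback if it is stored in states that the environment cannot disturb. Such states exist when many qubits see the same noise field [1–3]. For amplitude damping at zero temperature, Duan and Guo [4] found the largest code of this kind. It has dimension $\binom{L}{\lfloor L/2\rfloor}$, so only about $\frac12\log_2(\pi L/2)$ of the $L$ qubits are redundant.

Their result assumes that all the qubits lie within a small fraction of a wavelength. At a fixed spacing this fails as soon as the register is long enough. Karasik et al. [5] proved that separated atoms in free space have no exact multiparticle decoherence-free subspace. Small departures from the collective limit have been treated perturbatively [6] or by adding active error correction [7].

Long chains with spacing below $\lambda/2$ are known to have slowly decaying states [8–10], and many-body subradiance has been observed in ordered arrays [11]. The analytic constructions for free space concern one or a few excitations, which carry only $O(\log L)$ logical qubits. Dark states with many excitations have been studied in waveguides, where there are only one or two decay channels [12–14]. In free space the number of channels grows in proportion to $L$. To our knowledge, it has not been known whether a finite fraction of the qubits can then be protected passively, or what the best fraction is.

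In this paper we answer both questions for a chain. All logarithms are to base two, except where they are written $\ln$. Put $\nu=2a/\lambda<1$. The optimal efficiency is

$$
\eta(\nu)=\max_{S\ge1}\eta_S(\nu),\qquad 
\eta_S(\nu)=\log(2\cos\theta_S)+\nu\log\Big(2\sin\frac{\theta_S}{2}\Big),\qquad \theta_S=\frac{\pi}{2S+3}. \tag{1}
$$

This function is piecewise linear and positive. For $\nu\ge\frac13$ it equals $(1-\nu)\log\frac{1+\sqrt5}{2}$. It is about $0.35$ at $a=\lambda/4$ and $0.62$ at $a=\lambda/10$. For small $\nu$,

$$
\eta(\nu)=1-\frac{\nu}{2}\log\frac{e}{\nu}+O(\nu^2).
$$

The limiting efficiency $1$ of Ref. [4] therefore needs only a small spacing, and not a short register.

The algebra of Sec. 3 has a history in other fields. Its exact dark spaces correspond to linear systems with multiple points on a rational normal curve. Castravet and Tevelev [15] found their generators, which are our block states, and Laface, Postinghel and Santana Sánchez [16] found their dimensions. The block states have the Haldane–Shastry form [17]. Counting by restriction to diagonals comes from Refs. [18,19], and symmetrized products of such states appear in Ref. [20]. We prove the bound we need directly and claim no novelty for that count. The new results are formula (1), the codes for a continuous band of decay channels, and the proof of optimality among all approximate codes.

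Section 2 sets up the master equation and states the results precisely. Section 3 constructs dark states for several collective modes, and Sec. 4 turns them into codes of efficiency (1). Section 5 proves optimality. Section 6 gives the codewords for a few short chains.

## 2. The master equation for amplitude damping of a long chain

Let qubit $l$ sit at $la$, for $l=1,\dots,L$, and let $\sigma_l$ be its lowering operator. We use the same zero-temperature bath and Born–Markov approximation as Ref. [4]. A bath mode with wave vector $\vec k$ couples to the operator

$$
\sigma(q)=\sum_{l=1}^L e^{-iql}\sigma_l ,
$$

where $q/a$ is the component of $\vec k$ along the chain. Resonant modes have $|\vec k|=2\pi/\lambda$, and hence $|q|\le\pi\nu$. We call this interval the radiative band. Grouping the modes by $q$ gives

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\int_{-\pi\nu}^{\pi\nu}\frac{dq}{2\pi}\,\Gamma(q)\Big[\sigma(q)\rho\,\sigma(q)^\dagger-\tfrac12\{\sigma(q)^\dagger\sigma(q),\rho\}\Big]. \tag{2}
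$$

The collective equation of Ref. [4] results when $\nu L\ll1$, so that $\sigma(q)$ may be replaced by $\sigma(0)$. We keep $\nu\in(0,1)$ fixed instead.

We assume that $\Gamma$ is integrable, independent of $L$, and bounded below by a positive constant on each closed subinterval of $(-\pi\nu,\pi\nu)$. This holds for a scalar field, where $\Gamma$ is constant. It also holds for dipoles in vacuum, where $\Gamma\propto1\mp(q/\pi\nu)^2$ for polarization along or across the chain [8]. The total decay rate is the expectation of

$$
\hat\Gamma=\int_{-\pi\nu}^{\pi\nu}\frac{dq}{2\pi}\,\Gamma(q)\,\sigma(q)^\dagger\sigma(q).
$$

Reference [4] keeps only the nearly resonant modes in the level shifts as well. The same approximation here gives

$$
H=\int_{-\pi\nu}^{\pi\nu}\frac{dq}{2\pi}\,\Delta(q)\,\sigma(q)^\dagger\sigma(q), \tag{3}
$$

with a fixed integrable $\Delta$. For bare atoms the dipole–dipole exchange also has a part outside the band. Our codes require that part to be cancelled by a static two-body Hamiltonian. Our upper bound does not use Eq. (3).

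We shall prove the following two statements.

**(I)** *Assume Eq. (3), and let $\eta'<\eta(\nu)$. There are $c,C>0$ and, for all large $L$, a subspace of dimension at least $2^{\eta'L}$ such that every state in it, possibly entangled with a reference system, obeys*

$$
\|\rho(t)-\rho(0)\|_1\le Ct\,e^{-cL}. \tag{4}
$$

**(II)** *Let $H$ be any Hamiltonian that conserves the number of excitations, and let $\eta'>\eta(\nu)$. There is $\varepsilon>0$ such that, for all large $L$, the operator $\hat\Gamma$ has at most $2^{\eta'L}$ eigenvalues below $\varepsilon L$. Suppose a $D$-dimensional system is encoded by any channel, stored under Eq. (2) for a time $t$, and decoded by any channel. Its entanglement fidelity then obeys*

$$
\sqrt{\mathcal F}\le\sqrt{2^{\eta'L}/D}+1/\sqrt{\varepsilon t}. \tag{5}
$$

Thus $\eta(\nu)$ is the optimal efficiency for every sequence of storage times $t_L\to\infty$ with $\log t_L=o(L)$. As in Ref. [4], no error correction is applied during storage.

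## 3. Dark states of several collective modes

Take distinct complex numbers $z_1,\dots,z_L$ and an integer $r\ge1$. Let $\mathcal D(L,r)$ be the common kernel of

$$
F_j=\sum_l z_l^{\,j}\sigma_l,\qquad j=0,\dots,r-1 .
$$

For $r=1$ this is the code of Ref. [4]. We write $|K\rangle$ for the basis state in which exactly the qubits in $K$ are excited.

For a block $B$ of $2N+r-1$ qubits, define

$$
|\Psi_B\rangle=\sum_{K\subset B,\ |K|=N}\ \prod_{l\in K}w_l^B\prod_{\substack{l,l'\in K\\ l<l'}}(z_l-z_{l'})^2\,|K\rangle,\qquad 
w_l^B=\prod_{l'\in B\setminus l}\frac1{z_l-z_{l'}} . \tag{6}
$$

The amplitude of $|K'\rangle$ in $F_j|\Psi_B\rangle$ is proportional to $\sum_{l\in B}w_l^Bf(z_l)$, where $f(z)=z^j\prod_{l'\in K'}(z-z_{l'})^2$. By Lagrange interpolation this sum is the coefficient of $z^{|B|-1}$ in $f$. It vanishes because $\deg f\le|B|-2$. So the block states are dark, and so are their products over disjoint blocks.

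Fix integers $m_1,\dots,m_S\ge0$. Put $N_s=m_s+\dots+m_S$ and

$$
p_s=L-\sum_{s'\le s}(2N_{s'}+r-1)=L-s(r-1)-2\sum_{s'}\min(s,s')\,m_{s'} . \tag{7}
$$

If $p_S\ge0$, we can choose disjoint blocks $B_1,\dots,B_S$ of sizes $2N_s+r-1$. The remaining qubits form a set $B_{S+1}$ and stay in the ground state. We now count the independent product states obtained as the blocks vary.

Let $k=\sum_sN_s$ and $c_s(u)=\prod_{l\notin B_s}(u-z_l)$. To each product state we attach the polynomial

$$
P(u_1,\dots,u_k)=\sum_{I_1,\dots,I_S}\ \prod_s\Big[\prod_{i\in I_s}c_s(u_i)\prod_{\substack{i,i'\in I_s\\ i<i'}}(u_i-u_{i'})^2\Big],
$$

where the sum is over partitions of $\{1,\dots,k\}$ with $|I_s|=N_s$. The value $P(z_{l_1},\dots,z_{l_k})$ is zero if two of the $l_i$ coincide. Otherwise it is the amplitude of $|\{l_1,\dots,l_k\}\rangle$ times $\prod_i\prod_{l\ne l_i}(z_{l_i}-z_l)$. Since $P$ has degree less than $L$ in each variable, these values determine it. Every linear relation among the states therefore holds also among their polynomials.

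Divide the variables into $m_s$ groups of size $s$, for each $s$, and set all variables in the $i$th group of size $s$ equal to $y_{s,i}$. A term of $P$ survives only if no $I_s$ contains two variables from one group. There are $N_1$ groups, so each contributes one variable to $I_1$. Then $N_2$ groups are left, and each contributes one to $I_2$, and so on. Hence a group of size $s$ is spread over $I_1,\dots,I_s$. Apart from a nonzero factor that does not depend on the blocks, $P$ becomes

$$
\prod_{s=1}^S\prod_{i=1}^{m_s}h_s(y_{s,i}),\qquad h_s(y)=\prod_{l\in B_{s+1}\cup\dots\cup B_{S+1}}(y-z_l). \tag{8}
$$

We claim that these products span all polynomials that are symmetric in $y_{s,1},\dots,y_{s,m_s}$ and have degree at most $p_s$ in each of them, for every $s$. By duality it suffices to prove the following. Let $G(h_1,\dots,h_S)$ be a polynomial in the coefficients of arbitrary $h_s$ with $\deg h_s\le p_s$, homogeneous of degree $m_s$ in $h_s$. If $G$ vanishes on all the tuples in Eq. (8), then $G=0$.

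We prove this by induction on $L$, for arbitrary prescribed block sizes with $p_s=|B_{s+1}|+\dots+|B_{S+1}|$ and with $|B_s|\ge m_s$ whenever $p_s>0$. The case $L=0$ is trivial. For $L>0$, let $V_s$ be the space of tuples with $h_1(z_L)=\dots=h_{s-1}(z_L)=0$, and let $B_{s_0}$ be the last nonempty block.

Placing qubit $L$ in $B_{s_0}$ and dividing $h_1,\dots,h_{s_0-1}$ by $y-z_L$ gives an instance with $L-1$ qubits. So $G$ vanishes on $V_{s_0}$.

Suppose next that $G$ vanishes on $V_{s+1}$, where $s<s_0$. If $m_s=0$, it vanishes on $V_s$ too. Otherwise $G=h_s(z_L)G'$ on $V_s$, where $G'$ has degree $m_s-1$ in $h_s$. Placing qubit $L$ in $B_s$ makes $h_s(z_L)\ne0$. It gives an instance for $G'$ in which both $|B_s|$ and $m_s$ are lowered by one, so $G'=0$. Descending in this way to $V_1$, the whole space, proves the claim.

Consequently, whenever $p_S\ge0$,

$$
\dim\mathcal D(L,r)\ \ge\ \prod_{s=1}^S\binom{p_s+m_s}{m_s}. \tag{9}
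$$

## 4. Efficiency of the codes

We first maximize the bound (9) for $r/L\to\nu$. Let $\bar m_s$ be the limit of $m_s/L$. The limit of $p_s/L$ is then

$$
\bar p_s=1-s\nu-2\sum_{s'=1}^S\min(s,s')\,\bar m_{s'} . \tag{10}
$$

By Stirling's formula the efficiency is $\sum_sg(\bar p_s,\bar m_s)$, where $g(p,m)=(p+m)\log(p+m)-p\log p-m\log m$. For $p,m\ge0$ and $Y>0$,

$$
g(p,m)\le p\log(1+1/Y)+m\log(1+Y), \tag{11}
$$

with equality when $p=Ym$.

We choose $Y$ from a trigonometric family familiar in the Bethe ansatz [21]. Write $[j]=\sin j\theta_S/\sin\theta_S$, and set

$$
Y_s=[s][s+2]=[s+1]^2-1,\qquad 
\alpha_s=\log(1+1/Y_s)=\log\frac{[s+1]}{[s]}-\log\frac{[s+2]}{[s+1]} .
$$

Since $[S+2]=[S+1]=1/(2\sin\frac12\theta_S)$, the sums over $s=1,\dots,S$ telescope:

$$
\sum_s\alpha_s=\log[2],\qquad \sum_ss\,\alpha_s=\log[S+1],\qquad 2\sum_s\min(s,s')\,\alpha_s=\log(1+Y_{s'}). \tag{12}
$$

When Eq. (10) is inserted into Eq. (11), all terms containing $\bar m_s$ cancel. Thus, for nonnegative $\bar p_s$ and $\bar m_s$,

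$$
\sum_{s=1}^Sg(\bar p_s,\bar m_s)\le\log[2]-\nu\log[S+1]=\eta_S(\nu), \tag{13}
$$

with equality if $\bar p_s=Y_s\bar m_s$ for all $s$. This also holds for $S=0$, where $\eta_0=0<\eta_1$.

Let $S$ be the smallest maximizer in Eq. (1). The equality conditions, together with Eq. (10), are equivalent to

$$
\bar p_{s-1}-\bar p_s=\bar p_s-\bar p_{s+1}+2\bar p_s/Y_s\quad(1\le s\le S),\qquad \bar p_S-\bar p_{S+1}=\nu,\qquad \bar p_0=1 .
$$

Solving downwards expresses each $\bar p_s$ with $s<S$ as a combination of $\bar p_S$ and $\nu$ with positive coefficients. The condition $\bar p_0=1$ then makes $\bar p_S$ a positive multiple of $\nu_*-\nu$, for some $\nu_*>0$.

At $\nu_*$ the solution is nonnegative and has $\bar p_S=\bar m_S=0$. Applying Eq. (13) with $S-1$ gives $\eta_S(\nu_*)\le\eta_{S-1}(\nu_*)$. Because $\eta_S$ decreases faster than $\eta_{S-1}$, the same inequality holds for all $\nu\ge\nu_*$. Our choice of $S$ therefore forces $\nu<\nu_*$, and all $\bar p_s,\bar m_s$ with $s\le S$ are positive. Rounding $L\bar m_s$ to integers in Eq. (9) gives

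$$
\dim\mathcal D(L,r)\ge2^{\eta(\nu)L-o(L)}\qquad(r/L\to\nu). \tag{14}
$$

It remains to pass from finitely many modes to the whole band. Fix a small $\kappa>0$, and let $R=\lceil(1+\kappa)L\rceil$ and $J=\lfloor(\nu+\kappa)R/2\rfloor$. We take as our code the common kernel of

$$
\sigma(2\pi j/R),\qquad |j|\le J .
$$

Up to single-qubit phase rotations this is $\mathcal D(L,2J+1)$ with $z_l=e^{-2\pi il/R}$. By Eq. (14), its efficiency is at least $\eta\big((\nu+\kappa)(1+\kappa)\big)-o(1)$. Since $\eta$ is continuous, this exceeds $\eta'$ for small $\kappa$.

Let $n=\lfloor\kappa^2L/2\rfloor$. Define a window $w$ by convolving the indicator of $[-\kappa L/4,\,L+\kappa L/4]$ with $n$ uniform probability densities, each centered at zero and of width $\kappa L/2n$. Then $w=1$ on $[0,L]$, its support has length at most $R$, and its Fourier transform obeys

$$
|\hat w(k)|\le\frac2{|k|}\Big(\frac{2\kappa}{|k|}\Big)^n .
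$$

Expanding $w(x)e^{-iqx}$ in a Fourier series of period $R$ gives

$$
\sigma(q)=\sum_{j\in\mathbb Z}a_j\,\sigma(2\pi j/R),\qquad |a_j|=\frac1R\,\big|\hat w(q-2\pi j/R)\big| .
$$

On the code only the terms with $|j|>J$ act. For $|q|\le\pi\nu$ they have $|q-2\pi j/R|>\pi\kappa$. Every normalized codeword therefore satisfies

$$
\|\sigma(q)\psi\|\le C_\kappa L\,(2/\pi)^n\qquad(|q|\le\pi\nu). \tag{15}
$$

In each term of Eqs. (2) and (3), a factor $\sigma(q)$ acts directly on $\rho$ from the left, or its adjoint acts from the right. Hence $\|\mathcal L\rho(0)\|_1\le CL^2(2/\pi)^n$, also in the presence of a reference system. The evolution contracts the trace norm, so $\|\rho(t)-\rho(0)\|_1\le t\|\mathcal L\rho(0)\|_1$. This proves (I).

The construction does not use equal spacing. It works for any known distinct positions in a segment of length $La$.

## 5. Optimality of the codes

Counting exact dark states cannot prove (II), because $\hat\Gamma$ might have many more eigenvalues that are small but nonzero. We prove instead an entropy bound. If $\rho_L$ are states along a sequence $L\to\infty$, and $\mathcal S$ is the von Neumann entropy, then

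$$
\operatorname{tr}\rho_L\hat\Gamma=o(L)\quad\Longrightarrow\quad\limsup\frac{\mathcal S(\rho_L)}{L}\le\eta(\nu). \tag{16}
$$

The idea is to pass to an infinite chain, where darkness becomes exact. There the lowering operators extend to a band-limited field, and products of this field can be reduced to a small standard set.

### Passage to the infinite chain

Take a subsequence that realizes the limit superior. Extend $\rho_L$ to all of $\mathbb Z$ with ground-state qubits, and average it over $L$ consecutive translations. A further subsequence converges on local observables to a translation-invariant state $\omega$. Let $\omega_\ell$ be its restriction to the sites $1,\dots,\ell$.

Apply subadditivity to each of the $\ell$ tilings of $\mathbb Z$ by intervals of length $\ell$, and then use concavity. This gives

$$
\limsup\mathcal S(\rho_L)/L\le\mathcal S(\omega_\ell)/\ell\qquad\text{for every }\ell. \tag{17}
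$$

Represent $\omega$ by a unit vector $\Omega$ in its GNS Hilbert space [22]. Let $\varphi$ be a smooth function with compact support in $(-\pi\nu,\pi\nu)$. Put $\varphi_l=\int\frac{dq}{2\pi}\varphi(q)e^{-iql}$ and $f_j=\sum_{l\in\mathbb Z}\varphi_{l-j}\sigma_l$. Parseval's identity and the lower bound on $\Gamma$ give

$$
\sum_j\operatorname{tr}\rho_Lf_j^\dagger f_j\le C\operatorname{tr}\rho_L\hat\Gamma=o(L).
$$

Therefore

$$
f_j\Omega=0\qquad\text{for all }j. \tag{18}
$$

### A sampling inequality

We need a weighted form of Beurling's sampling theorem [23], and include its proof. Say that an entire function $F$ has type $\tau$ if $|F(z)|\le\text{const}\cdot e^{\tau|\operatorname{Im}z|}$.

Divide the real line into cells of integer length $n$, and fix a finite set of points that is repeated periodically in every cell. Let $d>\tau n/\pi$ be an integer. In each cell choose some of these points, with multiplicities that sum to at least $d$. Then every $F$ of type $\tau$ satisfies

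$$
|F^{(i)}(x)|\le C_i\sup_{y,j}\,e^{-\sqrt{|x-y|}}\,|F^{(j)}(y)|\qquad(x\in\mathbb R). \tag{19}
$$

Here $y$ runs over the chosen points, and $j\ge0$ is less than the multiplicity of $y$. The constants do not depend on $F$, on $x$, or on the choices made in the cells.

To prove this, we may take the multiplicities to sum to exactly $d$. Fix $\tau<\tau'<\pi d/n$. We first show that $\sup_{\mathbb R}|F|\le C\sup_{y,j}|F^{(j)}(y)|$ for functions of type $\tau'$.

If this fails, there are functions with supremum $1$ whose samples tend to zero. After translation by whole cells, each has modulus at least $\frac12$ somewhere in $[0,n]$. By the Phragmén–Lindelöf principle they are all bounded by $e^{\tau'|\operatorname{Im}z|}$. Each cell allows only finitely many choices of points. A subsequence therefore converges to a nonzero function of type $\tau'$ with at least $d$ zeros in every cell. Jensen's formula on a circle of large radius $R$ gives $2dR/n-O(\log R)\le2\tau'R/\pi$, a contradiction.

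Now use Ingham's function [24]

$$
E(z)=\prod_{j\ge1}\frac{\sin e_jz}{e_jz},\qquad e_j\propto j^{-3/2},\qquad\sum_je_j=\tau'-\tau .
$$

It has type $\tau'-\tau$ and $E(0)=1$. In the strip $|\operatorname{Im}z|\le1$, the factors with $e_j|z|\ge2$ give $|E(z)|\le Ce^{-c|z|^{2/3}}$. So every derivative of $E$ is $O(e^{-\sqrt{|x|}})$ on the real line. Applying the unweighted bound to $F(z)E(z-x)$ proves Eq. (19) for $i=0$. Bernstein's inequality for the same product, with Leibniz's rule, gives the higher derivatives.

### A band-limited field

Fix $0<\mu<\nu$ and put $S=\lfloor1/\mu\rfloor$. Choose a smooth even function $\chi$ with compact support in $|q|<\pi(1-\mu)$, equal to $1$ on a neighborhood of $|q|\le\pi(1-\nu)$. Define

$$
b(x)=\sum_{l\in\mathbb Z}(-1)^l\,h(x-l)\,\sigma_l,\qquad h(x)=\int\frac{dq}{2\pi}\,\chi(q)e^{iqx}.
$$

These bounded operators commute, and $b$ is entire of type $\pi(1-\mu)$ in operator norm. From now on we restrict them to the closed subspace generated from $\Omega$ by lowering operators. There they have three properties.

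First, $b(l)=(-1)^l\sigma_l$ at every integer $l$. Indeed, the difference is $(-1)^lf_l$ for the function $\varphi(q)=\chi(q-\pi)-1$, taken on $[0,2\pi]$ and extended periodically. This function is supported inside the radiative band, so Eq. (18) applies.

Second, $b(x)^s$ vanishes to order at least $s-1$ at every integer. This follows from $b(l)^2=0$ by expanding $[b(l)+(b(x)-b(l))]^s$. In particular $b^{S+1}=0$ identically. This is Eq. (19), applied to matrix elements with $n=1$ and $d=S>(S+1)(1-\mu)$.

Third, for $s\ge s'$ and $i+j<2s'$, there is a relation of the kind used in Ref. [18]:

$$
\partial^i(b^s)\,\partial^j(b^{s'})\in\operatorname{span}\big\{\partial^{i_0}(b^{s+1})\,\partial^{i_1}b\cdots\partial^{i_{s'-1}}b\ :\ i_0+\dots+i_{s'-1}=i+j\big\}. \tag{20}
$$

All factors are taken at the same point, and the coefficients are universal. For $i=0$, each monomial of $\partial^j(b^{s'})$ contains a factor $b$ or $\partial b$, since $j<2s'$. Multiplying that factor by $b^s$ gives $b^{s+1}$ or $\partial(b^{s+1})/(s+1)$. The general case follows by induction on $i$ from $\partial^iA\,\partial^jB=\partial(\partial^{i-1}A\,\partial^jB)-\partial^{i-1}A\,\partial^{j+1}B$.

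### Configurations

Take cells of length $n\ge2/\mu$. For each $s\le S$, place $n$ *nodes of size $s$* in every cell, numbered $j=1,\dots,n$. All nodes are distinct noninteger points, and the pattern is periodic.

A *configuration* $X$ is a finite multiset of nodes. Writing $s(y)$ for the size of $y$, we set

$$
b_X=\prod_{y\in X}b(y)^{s(y)},\qquad\deg X=\sum_{y\in X}s(y).
$$

In a given cell, let $m_s$ be the number of distinct nodes of size $s$ that $X$ occupies, and let

$$
\beta_s=\lfloor n(1-s\mu)\rfloor+1\le n,\qquad p_s=\beta_s-2\sum_{s'}\min(s,s')\,m_{s'} .
$$

The sampling inequality applies to matrix elements of $b^s$ with $d=(s-1)n+\beta_s$. The zeros at the integers supply $(s-1)n$ of these conditions in each cell.

Call a vacant node $(s,j)$ *good* for $X$ if $j\le p_s+m_s$ in its cell. Since $p_s+m_s\le n$, each cell has at least $p_s$ good nodes of size $s$. Let $W(X)$ be the sum over all cells of

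$$
\sum_{(s,j)\ \text{occupied}}(\beta_s+s-j)-\sum_{s,s'}\min(s,s')\,m_sm_{s'}+\sum_s\frac{m_s(m_s+1)}2 , \tag{21}
$$

where repeated nodes are counted once. The contribution of each cell is bounded, and it is zero for an empty cell. Filling a vacant node $(s,j)$ changes $W$ by $p_s+m_s+1-j$. Thus adding a node raises the integer $W$ exactly when that node is good.

Call $X$ *admissible* if it has no repeated node and each $y\in X$ is good for $X-y$. In each cell, the $m_s$ occupied nodes of size $s$ then lie among the first $\tilde p_s+m_s$, where

$$
\tilde p_s=p_s+2s-1\le n(1-s\mu)+2s-2\sum_{s'}\min(s,s')\,m_{s'} .
$$

If $S'$ is the largest size present in the cell, then $\tilde p_{S'}\ge0$. Since $n\mu\ge2$, we also have $\tilde p_s\ge0$ for $s\le S'$. Use $\binom{p+m}{m}\le2^{g(p,m)}$ and Eqs. (11) and (12), with $S'$ in place of $S$. They bound the number of patterns with given $m_s$ by $(S+1)^22^{n\eta_{S'}(\mu)}$. The number $\mathcal P$ of admissible patterns in one cell therefore satisfies

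$$
\mathcal P\le(n+1)^S(S+1)^2\,2^{n\eta(\mu)} . \tag{22}
$$

### Extremal configurations are admissible

Let $\ell$ be a multiple of $n$, let $0\le k\le\ell$, and let $\xi$ be any unit vector. Write $\langle A\rangle=\langle\xi|A|\Omega\rangle$. The constants below may depend on $\mu$, $\chi$ and the nodes, but not on $\ell$, $k$ or $\xi$. Define

$$
v(x)=\exp\Big(-\frac1S\sqrt{\operatorname{dist}(x,[0,\ell])}\Big),\qquad v(X)=\prod_{y\in X}v(y)^{s(y)},\qquad U(X)=\sum_{y\in X}3^{s(y)} .
$$

For $s\le S$ we have $v(x)^s\le e^{\sqrt{|x-y|}}v(y)^s$. Let $A$ be any product of fields and their derivatives. Applying Eq. (19) with the integers and all nodes of size $s$ gives

$$
v(x)^s\,\big|\langle A\,\partial^i(b^s)(x)\rangle\big|\le C\sup_{s(y)=s}v(y)^s\,\big|\langle A\,b(y)^s\rangle\big|\qquad(i<2S). \tag{23}
$$

For constants $\Lambda_1,\Lambda_2>1$, to be fixed shortly, put

$$
M=\max_{\deg X=k}\Lambda_1^{U(X)}\Lambda_2^{W(X)}\,v(X)\,|\langle b_X\rangle| . \tag{24}
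$$

The maximum exists. At fixed degree the other factors are bounded, while $v(X)\to0$ when any node moves to infinity.

Let $Y$ be any configuration of degree $k-s$, where $1\le s\le S$, and consider

$$
F(x)=\Lambda_1^{U(Y)+3^s}\Lambda_2^{W(Y)}\,v(Y)\,\langle b_Y\,b(x)^s\rangle .
$$

This function has type $s\pi(1-\mu)$. We control it at three kinds of points.

(a) At each integer it vanishes to order at least $s-1$.

(b) At a node $y$ of size $s$ that is good for $Y$, we have $W(Y+y)\ge W(Y)+1$. Hence $v(y)^s|F(y)|\le M/\Lambda_2$.

(c) At a node $y\in Y$ of size $s'$, and for $j<2\min(s,s')$,

$$
v(y)^s\,|F^{(j)}(y)|\le C\Lambda_2^{C}M/\Lambda_1 .
$$

To prove (c), apply Eq. (20) to $b(y)^{s'}\partial^j(b^s)(y)$. If $\max(s,s')=S$, the result is zero. Otherwise use Eq. (23) to move each resulting factor to a node. The powers of $v(y)$ match, because the total degree $s+s'$ is unchanged. The new configurations have degree $k$. Their value of $U$ exceeds $U(Y)+3^s$ by at least one, because $3^{\max(s,s')+1}>3^s+3^{s'}$. They differ from $Y$ in at most $S+1$ cells, so $W$ changes by a bounded amount. Comparison with Eq. (24) gives (c).

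In every cell the multiplicities in (a), (b) and (c) sum to at least

$$
(s-1)n+\max(p_s,0)+2\sum_{s'}\min(s,s')\,m_{s'}\ \ge\ (s-1)n+\beta_s .
$$

So Eq. (19) applies, with a constant independent of $Y$, $\Lambda_1$ and $\Lambda_2$. Choosing first $\Lambda_2$ and then $\Lambda_1$ large enough, we obtain

$$
\sup_xv(x)^s|F(x)|\le M/2 . \tag{25}
$$

Suppose that $M>0$ and that $X$ attains the maximum. For any $y\in X$, take $Y=X-y$ and $s=s(y)$. Then

$$
M=\Lambda_2^{W(X)-W(Y)}\,v(y)^s|F(y)|\le\Lambda_2^{W(X)-W(Y)}\,M/2 .
$$

It follows that $W(X)>W(Y)$. So $y$ is not repeated, and it is good for $Y$. Every maximizing configuration is therefore admissible.

### The entropy bound

For $K\subset\{1,\dots,\ell\}$ write $\sigma_K=\prod_{l\in K}\sigma_l=\pm\prod_{l\in K}b(l)$, and take $k=|K|$. Apply Eq. (23) with $s=1$ to each factor. In degree $k$, both $U$ and $|W|$ are $O(k)$, and the maximum (24) is attained at an admissible configuration. Hence

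$$
|\langle\sigma_K\rangle|\le e^{A\ell}\sup_{\substack{X\ \text{admissible}\\ \deg X=k}}v(X)\,|\langle b_X\rangle| , \tag{26}
$$

with $A$ independent of $\ell$.

We also have $|\langle b_X\rangle|\le C^\ell$, where $C\ge1$. Put $A'=A+\ln(4C)$, and let $\mathcal X$ be the set of admissible configurations with $v(X)\ge e^{-A'\ell}$. If $\xi$ is orthogonal to $b_X\Omega$ for all $X\in\mathcal X$, Eq. (26) gives $|\langle\sigma_K\rangle|\le4^{-\ell}$. So all the vectors $\sigma_K\Omega$ lie within $4^{-\ell}$ of one subspace of dimension at most $|\mathcal X|$.

For any $\delta>0$,

$$
|\mathcal X|\le e^{\delta A'\ell}\sum_{X\ \text{admissible}}v(X)^\delta\le C_\delta\,e^{\delta A'\ell}\,\mathcal P^{\ell/n}. \tag{27}
$$

Here each cell inside $[0,\ell]$ contributes at most $\mathcal P$. Each cell outside contributes at most $1+\mathcal P\max v^\delta$, with the maximum taken over that cell. The product of these outside factors converges to a constant $C_\delta$ independent of $\ell$.

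Separate the $\ell$ qubits from the rest of the GNS space, and write $\Omega=\sum_K|K\rangle\otimes e_K$. Then $e_K=(\langle0\cdots0|\otimes1)\,\sigma_K\Omega$. Thus $\Omega$ lies within $2^{\ell/2}4^{-\ell}$ of a vector of Schmidt rank at most $|\mathcal X|$. The largest $|\mathcal X|$ eigenvalues of $\omega_\ell$ sum to at least $1-8^{-\ell}$, and so

$$
\mathcal S(\omega_\ell)\le\log|\mathcal X|+2 .
$$

Combine this with Eqs. (17), (22) and (27). Letting $\ell\to\infty$, $\delta\to0$, $n\to\infty$ and $\mu\to\nu$, in that order, proves Eq. (16).

### From entropy to fidelity

Let $\Pi$ project onto the eigenvalues of $\hat\Gamma$ below $\varepsilon L$. Suppose the eigenvalue bound in (II) failed for every $\varepsilon$. There would then be sequences $\varepsilon\to0$ and $L\to\infty$ with $\operatorname{tr}\Pi>2^{\eta'L}$. The states $\Pi/\operatorname{tr}\Pi$ would contradict Eq. (16). So $\operatorname{tr}\Pi\le2^{\eta'L}$ for some fixed $\varepsilon$ and all large $L$.

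Now encode one half of a maximally entangled state of Schmidt rank $D$. Under Eq. (2), the mean excitation number falls at the rate $\operatorname{tr}\rho\hat\Gamma$, and it starts at no more than $L$. At some time $t'\le t$ we therefore have $\operatorname{tr}\rho(t')\hat\Gamma\le L/t$. This implies

$$
\operatorname{tr}\rho(t')(1-\Pi)\le\frac1{\varepsilon t}.
$$

Purify the state at time $t'$ and split it with $\Pi$ and $1-\Pi$. The second part has norm at most $1/\sqrt{\varepsilon t}$. The first part, reduced to the reference and the chain, is a mixture of vectors of Schmidt rank at most $\operatorname{tr}\Pi$. The remaining evolution and the decoder cannot raise this rank. A normalized vector of that rank has squared overlap at most $\operatorname{tr}\Pi/D$ with the maximally entangled state. The triangle inequality now gives Eq. (5), which completes the proof of (II).

## 6. Explicit constructions of the codes with some small $L$

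For a short chain it is convenient to take $z_l=l$. The states of $\mathcal D(L,r)$ are then annihilated by the first $r$ terms of the Taylor series of $\sigma(q)$. At fixed $L$, their decay rate is $O(\gamma\nu^{2r})$, where $\gamma=\int\frac{dq}{2\pi}\Gamma(q)$ is the rate for a single qubit.

Equation (9) with $S=1$, summed over the excitation number, gives

$$
\dim\mathcal D(L,r)\ge\sum_k\binom{L-r+1-k}{k}=\mathrm{Fib}_{L-r+2},
$$

where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$ are the first Fibonacci numbers.

With two qubits and $r=1$ we recover the code of Ref. [4], spanned by $|00\rangle$ and the singlet. For constant $\Gamma$, the singlet decays at the rate $\gamma(\pi\nu)^2/6$ to leading order.

With three qubits and $r=2$ the codewords are

$$
|000\rangle,\qquad\frac1{\sqrt6}\big(|100\rangle-2|010\rangle+|001\rangle\big).
$$

They span a subspace of the three-qubit code of Ref. [4]. One logical qubit is stored, and the leading decay rate falls to $\gamma(\pi\nu)^4/30$.

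With five qubits and $r=2$ there are five independent codewords. Writing $|l,l'\rangle$ for $|\{l,l'\}\rangle$, they are the ground state, the three states

$$
|l-1\rangle-2|l\rangle+|l+1\rangle,\qquad l=2,3,4,
$$

and the block state (6) with two excitations,

$$
\frac1{\sqrt{580}}\Big[16|2,4\rangle+4|1,5\rangle+6\big(|1,3\rangle+|3,5\rangle\big)-6\big(|2,3\rangle+|3,4\rangle\big)-9\big(|1,4\rangle+|2,5\rangle\big)-|1,2\rangle-|4,5\rangle\Big].
$$

This code stores two logical qubits with decay rate $O(\gamma\nu^4)$. Six qubits give at least $\mathrm{Fib}_6=8$ codewords, and so store three logical qubits to the same order. For long chains the codewords are given explicitly by products of the states (6), but we have not found efficient circuits for encoding into them.

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] P. Zanardi and M. Rasetti, Phys. Rev. Lett. **79**, 3306 (1997).

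[3] D. A. Lidar, I. L. Chuang and K. B. Whaley, Phys. Rev. Lett. **81**, 2594 (1998).

[4] L.-M. Duan and G.-C. Guo, *Optimal quantum codes for preventing collective amplitude damping*, quant-ph/9804014.

[5] R. I. Karasik, K.-P. Marzlin, B. C. Sanders and K. B. Whaley, quant-ph/0702244.

[6] M. K. Patra and P. G. Brooke, arXiv:0808.1640.

[7] D. A. Lidar, D. Bacon and K. B. Whaley, Phys. Rev. Lett. **82**, 4556 (1999).

[8] A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).

[9] Y.-X. Zhang and K. Mølmer, arXiv:1812.09784.

[10] D. F. Kornovan, N. V. Corzo, J. Laurat and A. S. Sheremet, arXiv:1906.07423.

[11] A. Douglas et al., arXiv:2604.11795.

[12] A. V. Poshakinskiy and A. N. Poddubny, Phys. Rev. Lett. **127**, 173601 (2021).

[13] J. T. Lee, S. Cardenas-Lopez, S. J. Masson, R. Trivedi and A. Asenjo-Garcia, arXiv:2505.00588.

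[14] O. Rubies-Bigorda, S. F. Yelin, A. Asenjo-Garcia and S. J. Masson, arXiv:2609.03040.

[15] A.-M. Castravet and J. Tevelev, *Hilbert's 14th problem and Cox rings*, math/0505337, Theorem 1.2.

[16] A. Laface, E. Postinghel and L. J. Santana Sánchez, *On linear systems with multiple points on a rational normal curve*, arXiv:2205.04184.

[17] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, ibid. **60**, 639 (1988).

[18] B. L. Feigin and A. V. Stoyanovsky, hep-th/9308079.

[19] B. Feigin, M. Jimbo, R. Kedem, S. Loktev and T. Miwa, math/0205324.

[20] A. Cappelli, L. S. Georgiev and I. T. Todorov, Nucl. Phys. B **599**, 499 (2001).

[21] A. N. Kirillov, Prog. Theor. Phys. Suppl. **118**, 61 (1995).

[22] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1* (Springer, 1987).

[23] A. Beurling, *Collected Works*, Vol. 2 (Birkhäuser, 1989).

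[24] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
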